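\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\link}{link}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Smallest Betti numbers of monomial ideals]
{Smallest Betti numbers of monomial ideals with a given number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:}
Primary 13D02, 13F55; Secondary 05E45, 05D40.\\
{\bf Keywords:} monomial ideal, total Betti number, edge ideal,
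projective dimension, Cohen--Macaulay complex.}

\begin{abstract}
Nagel and Reiner asked whether, among the monomial ideals generated by $g$
monomials of degree $d$, there is one whose total Betti numbers are all as
small as possible, at least when $d=2$. We show that there is no such ideal
if $d=2$ and $g\geq 38$, or if $d\geq 3$ and $g$ is large. The obstruction is
a conflict between the first Betti numbers and the length of the resolution.
For fixed $d$ and $i$ and large $g$, we find the exact minimum of $\beta_i$
under each bound on the projective dimension in a growing range, and this
minimum drops strictly each time the bound is relaxed.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $K$. For a homogeneous ideal $I$ of a standard graded polynomial
ring $S=K[x_1,\dots,x_n]$, set $\beta_{i,j}(I)=\dim_K\Tor_i^S(I,K)_j$ and
$\beta_i(I)=\sum_j\beta_{i,j}(I)$. We compare the Betti sequences
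\[
\beta(I)=(\beta_0(I),\beta_1(I),\beta_2(I),\dots)
\]
entry by entry. Let $\cM(g,d)$ be the class of all ideals, in any number of
variables, which are minimally generated by $g$ monomials of degree $d$.
Throughout, $d\geq 2$.

The class $\cM(g,d)$ has a largest Betti sequence, since the Taylor resolution
gives $\beta_i(I)\leq\binom{g}{i+1}$, with equality for a complete
intersection. At the other end, Nagel and Reiner \cite{NR} proposed as a
candidate the ideal generated by the first $g$ squarefree monomials of degree
$d$ in the colexicographic order. They also conjectured a lower bound for edge
ideals of bipartite graphs, which was taken up by Goff \cite{Go}. However, as
is noted in \cite{NR}, the colex ideal is not always the smallest. For $g=5$
and $d=2$ it has the Betti sequence $(5,6,2)$, whereas the edge ideal of the
pentagon has $(5,5,1)$.

The pentagon does give the smallest Betti sequence of $\cM(5,2)$, so one may
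suspect that only the candidate was wrong. This is the problem left open in
\cite[Remark 5.2]{NR}: {\em does $\cM(g,d)$ always contain an ideal with the
smallest total Betti numbers, and is this true at least for $d=2$?} We answer
both questions in the negative, over every field, for each $d\geq 2$ and all
but finitely many $g$.

Our starting point is that the projective dimension limits how small the Betti
numbers can be. A bound of Brun and R\"omer \cite{BR} says that a monomial
ideal of projective dimension $p$ satisfies $\beta_i\geq\binom{p+1}{i+1}$, so
that a long resolution forces many syzygies. When $g$ and $d$ are fixed, a
{\em short} resolution forces many syzygies as well.

Section $1$ makes this precise. An ideal with $g$ generators of degree $d$ and
with $\projdim I\leq p$ satisfies
\begin{equation}\label{eq:L}
\beta_i(I)\ \geq\ L_i(g,p):=
g\binom{p+1}{i}-\binom{d+i-1}{i-1}\binom{p+d+1}{d+i}.
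\end{equation}
This comes from the standard count of dimensions in the Koszul complex, which
also underlies the minimal resolution conjecture of Lorenzini \cite{Lo}. We
describe the ideals for which equality holds.

The main result is Theorem \ref{thm:main} in Section $2$. It says that
squarefree monomial ideals attain \eqref{eq:L} for all large $g$, for any
prescribed number of initial indices $i$, and for a growing range of $p$. The
negative answer follows in Corollary \ref{cor:main}, where we also see that
the number of minimal Betti sequences of $\cM(g,d)$ tends to infinity with
$g$. The construction uses the deletion argument of Brown, Erd\H{o}s and S\'os
\cite{BES}.

In Section $3$ we treat $d=2$ by explicit graphs and settle every $g\geq 38$
(Theorem \ref{thm:graphs}). We do not determine the full list of smaller $g$
for which a smallest Betti sequence exists.

\section{Betti numbers and projective dimension}

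This section collects what can be read off from the Koszul complex. Its
results hold for all homogeneous ideals generated in one degree.

\medskip
\noindent{\bf (1.1) The numbers $L_i(g,p)$}

Let $p_0=p_0(g,d)$ be the least integer $p\geq 0$ with
$\binom{p+d}{d}\geq g$. There are at least $g$ monomials of degree $d$ in
$p_0+1$ variables. Hence, by Hilbert's syzygy theorem, $\cM(g,d)$ contains an
ideal of projective dimension at most $p_0$.

\begin{Lemma}\label{lem:decrease}
If $p\geq p_0$ and $1\leq i\leq p+2$, then $L_i(g,p+1)<L_i(g,p)$.
\end{Lemma}

\begin{proof}
Pascal's rule and the identity
$\binom{p+d+1}{d+i-1}\binom{d+i-1}{i-1}=\binom{p+d+1}{d}\binom{p+1}{i-1}$ give
\[
L_i(g,p+1)-L_i(g,p)=\binom{p+1}{i-1}\left(g-\binom{p+d+1}{d}\right).
\]
The right-hand side is negative, since
$g\leq\binom{p+d}{d}<\binom{p+d+1}{d}$.
\end{proof}

\noindent{\bf (1.2) The linear strand}

\begin{Theorem}\label{thm:bound}
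Let $I\subset S$ be minimally generated by $g$ forms of degree $d$, and
suppose that $\projdim I\leq p$.

{\em (a)} We have $p\geq p_0$, and
$\beta_i(I)\geq\beta_{i,i+d}(I)\geq L_i(g,p)$ for all $i\geq 1$.

{\em (b)} Let $k\geq 1$. Then $\beta_i(I)=L_i(g,p)$ for all $1\leq i\leq k$ if
and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $S/I$ is Cohen--Macaulay of codimension $p+1$;
\item[(ii)] $\reg I\leq d+1$;
\item[(iii)] $\beta_{i,j}(I)=0$ whenever $i\leq k$ and $j\neq i+d$.
\end{itemize}
\end{Theorem}

\begin{proof}
Extending the field and adding variables, we may assume that $K$ is infinite
and $n\geq p+1$. By the Auslander--Buchsbaum formula,
$\depth S/I\geq n-p-1$. Thus there is an $S/I$-regular sequence of $n-p-1$
linear forms. Reducing modulo this sequence, we obtain an ideal $J$ of a
polynomial ring $R$ in $p+1$ variables, with the same graded Betti numbers as
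$I$ (\cite[Proposition 1.1.5]{BH}).

(a) First, $g=\dim_K J_d\leq\dim_K R_d=\binom{p+d}{d}$, so $p\geq p_0$. Put
$V=R_1$, and let $Z_{i-1}$ be the kernel of the Koszul differential
\[
\textstyle\bigwedge^{i-1}V\otimes R_{d+1}\longrightarrow
\bigwedge^{i-2}V\otimes R_{d+2}.
\]
Its dimension is the Betti number $\beta_{i-1}$ of the $(d+1)$st power of the
maximal ideal of $R$, an ideal with a linear resolution. By \cite{EK},
\[
\dim_K Z_{i-1}=\binom{d+i-1}{i-1}\binom{p+d+1}{d+i}.
\]
Since $J_{d-1}=0$, the space $\Tor_i^R(J,K)_{i+d}$ is the kernel of the Koszul
differential
\[
\textstyle\partial_i\colon\bigwedge^{i}V\otimes J_d\longrightarrow Z_{i-1}.
\]
Therefore
\begin{equation}\label{eq:coker}
\beta_{i,i+d}(I)=L_i(g,p)+\dim_K\operatorname{Coker}\partial_i ,
\end{equation}
which proves (a).

(b) Suppose that the equalities hold. Then (iii) follows from (a). By
\eqref{eq:coker} the map $\partial_1$ is onto, that is, $J_{d+1}=R_{d+1}$. So
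$R/J$ has finite length and vanishes in degrees above $d$. This gives (i) and
(ii).

Conversely, (i) and (ii) imply $J_e=R_e$ for all $e>d$. Then the cokernel of
$\partial_i$ is $\Tor_{i-1}^R(J,K)_{i+d}$, which is zero for $i\leq k$ by
(iii). Now \eqref{eq:coker} and (iii) give $\beta_i(I)=L_i(g,p)$ for
$1\leq i\leq k$.
\end{proof}

\noindent{\bf (1.3) A criterion}

\begin{Corollary}\label{cor:criterion}
If some $I\in\cM(g,d)$ satisfies $\beta_1(I)<L_1(g,p_0)$, then $\cM(g,d)$ has
no smallest Betti sequence.
\end{Corollary}

\begin{proof}
Suppose that $J\in\cM(g,d)$ has the smallest Betti sequence. Comparison with
the ideal found in (1.1) shows that $\beta_i(J)=0$ for $i>p_0$. By Theorem
\ref{thm:bound}, $\beta_1(J)\geq L_1(g,p_0)>\beta_1(I)$, a contradiction.
\end{proof}

\section{Monomial ideals attaining the bound}

We now show that \eqref{eq:L} is sharp, already for squarefree monomial
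ideals.

\begin{Theorem}\label{thm:main}
Fix $d\geq 2$ and $k\geq 1$. There are constants $c>0$ and $g_0$, depending
only on $d$ and $k$, with the following property. For all integers
$g\geq g_0$ and $p$ with
\[
p_0(g,d)\ \leq\ p\ \leq\ p_0(g,d)+c\,g^{1/(d(k+3))},
\]
there is a squarefree ideal $I\in\cM(g,d)$ such that
\[
\projdim I=p\qquad\text{and}\qquad
\beta_i(I)=L_i(g,p)\quad\text{for }1\leq i\leq k.
\]
Consequently, for these $g$, $p$ and $i$, the minimum of $\beta_i$ over the
ideals of $\cM(g,d)$ of projective dimension at most $p$ is $L_i(g,p)$.
\end{Theorem}

Our ideals will be Stanley--Reisner ideals. For a family $\cH$ of $d$-subsets
of $[n]=\{1,\dots,n\}$, let $\Delta(\cH)$ be the simplicial complex consisting
of $\cH$ and of all subsets of $[n]$ with fewer than $d$ elements. A
{\em cycle} of $\cH$ is a nonzero simplicial $(d-1)$-cycle of $\Delta(\cH)$
with coefficients in $K$. Its {\em vertices} are the elements of the sets in
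its support.

We use two classical results. Hochster's formula \cite[Theorem 5.5.1]{BH}
reads
\begin{equation}\label{eq:Hochster}
\beta_{i,j}(I_\Delta)=\sum_{W\subset[n],\ |W|=j}
\dim_K\widetilde H_{j-i-2}(\Delta_W;K),
\end{equation}
where $\Delta_W$ is the subcomplex induced on $W$. Reisner's criterion
\cite[Corollary 5.3.9]{BH} says that $\Delta$ is Cohen--Macaulay if and only
if the link of each face, the empty face included, has no reduced homology
below its dimension.

\begin{Lemma}\label{lem:reduction}
Let $n=p+d+1$, and let $\cH$ be a nonempty family of $\binom nd-g$ subsets of
$[n]$ of size $d$. Suppose that $\Delta(\cH)$ is Cohen--Macaulay and that
$\cH$ has no cycle with at most $d+k+1$ vertices. Then $I=I_{\Delta(\cH)}$
belongs to $\cM(g,d)$, has projective dimension $p$, and satisfies
$\beta_i(I)=L_i(g,p)$ for $1\leq i\leq k$.
\end{Lemma}

\begin{proof}
The boundary of a minimal nonface with $d+1$ elements would be a cycle of
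$\cH$ with $d+1$ vertices. Hence the minimal nonfaces are the $g$ sets of size
$d$ outside $\cH$, and $I\in\cM(g,d)$. The ring $S/I$ is Cohen--Macaulay of
codimension $n-d=p+1$, so $\projdim I=p$.

Since $\Delta(\cH)$ has dimension $d-1$, formula \eqref{eq:Hochster} shows
that $\reg I\leq d+1$. It also shows that $\beta_{i,i+d+1}(I)=0$ unless some
set of $i+d+1$ vertices carries a cycle of $\cH$. This does not happen for
$i\leq k$. Thus Theorem \ref{thm:bound} (b) applies.
\end{proof}

\begin{Example}
Let $d=2$. Then $\cH$ is a graph, and the hypotheses of Lemma
\ref{lem:reduction} say that it is connected and has no cycle of length at
most $k+3$. This agrees with the description of the linear steps of the
resolution of an edge ideal in \cite{EGHP}.

For the Petersen graph we have $n=10$, $g=30$ and $p=p_0=7$. The edge ideal of
its complement has $\beta_1=L_1(30,7)=120$. No ideal generated by $30$
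quadrics with projective dimension $7$ has fewer first syzygies.
\end{Example}

We need families $\cH$ as in Lemma \ref{lem:reduction} of every size in a
suitable interval. Each will be the union of a fixed family, which guarantees
the Cohen--Macaulay property, and a sparse family, whose size can be adjusted.

For $n\geq d$, let $\cP_n$ be the family of those $d$-subsets of $[n]$ whose
two smallest elements are consecutive integers. For $d=2$ it is a path.
Deleting the smallest element gives a bijection from $\cP_n$ to the
$(d-1)$-subsets of $\{2,\dots,n\}$. Thus $|\cP_n|=\binom{n-1}{d-1}$.

\begin{Lemma}\label{lem:path}
{\em (a)} The family $\cP_n$ has no cycle.

{\em (b)} If $\cH\supset\cP_n$, then $\Delta(\cH)$ is Cohen--Macaulay.
\end{Lemma}

\begin{proof}
(a) Let $z$ be a nonzero chain supported on $\cP_n$. Choose $F$ in its support
with $\min F$ as large as possible, and put $\rho=F\setminus\{\min F\}$. Any
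other member of $\cP_n$ containing $\rho$ has minimum $\min\rho>\min F$, so it
is not in the support of $z$. Hence $\rho$ occurs in the boundary of $z$.

(b) Let $\sigma$ be a face with $|\sigma|\leq d-1$, and put $s=d-1-|\sigma|$.
The link of $\sigma$ has dimension at most $s$, and it contains all subsets of
$[n]\setminus\sigma$ with at most $s$ elements. So it suffices to prove that
$\widetilde H_{s-1}(\link\sigma;K)=0$.

Let $b$ be the least element of $[n]\setminus\sigma$. Consider a face $\tau$
of the link with $|\tau|=s$ and $b\notin\tau$.

If $b>1$, then $\sigma\cup\tau\cup\{b\}$ contains $1$ and $2$, so it belongs
to $\cP_n$. Hence, modulo boundaries in the link, $\tau$ is a linear
combination of faces containing $b$.

If $b=1$, put $a=\min(\sigma\cup\tau)-1\geq1$. Then
$\sigma\cup\tau\cup\{a\}\in\cP_n$. Hence, modulo boundaries, $\tau$ is a
linear combination of faces $\tau'$ with $\min(\sigma\cup\tau')=a$. Repeating
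this, we again reach a combination of faces containing $b$.

So every $(s-1)$-cycle of the link is homologous to one all of whose faces
contain $b$. Such a chain can have zero boundary only if it is zero.
\end{proof}

Let $m\geq d+1$. We call a family of $d$-sets {\em $m$-sparse} if, for
$d+1\leq v\leq m$, every set with $v$ elements contains at most $v-d+1$ of its
members. Subfamilies of $m$-sparse families are $m$-sparse. Part (b) of the
next lemma is the probabilistic construction of \cite{BES}, and we include the
short argument.

\begin{Lemma}\label{lem:sparse}
{\em (a)} An $m$-sparse family has no cycle with at most $m$ vertices.

{\em (b)} Put $\delta=1/(m-d+2)$. There is $c_1=c_1(d,m)>0$ such that, for all
large $N$, some $m$-sparse family of $d$-subsets of $[N]$ has at least
$c_1N^{d-1+\delta}$ members.
\end{Lemma}

\begin{proof}
(a) Suppose that there is such a cycle, and choose one whose support is
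minimal under inclusion. Let it have $v$ vertices and $f$ faces, where
$d+1\leq v\leq m$. By minimality, the faces can be ordered so that each one
after the first shares $d-1$ vertices with an earlier one. Thus each of them
adds at most one new vertex.

The last face adds none. Otherwise a $(d-1)$-subset of it containing the new
vertex would lie in no other face of the support. Hence $v\leq d+f-2$, that
is, $f\geq v-d+2$. This contradicts sparseness.

(b) Select each $d$-subset of $[N]$ independently with probability
$N^{\delta-1}$. The expected number of selected sets has order
$N^{d-1+\delta}$. For $d+1\leq v\leq m$, the expected number of collections of
$v-d+2$ selected sets lying in a common $v$-set is
\[
O\bigl(N^{v+(\delta-1)(v-d+2)}\bigr)
=O\bigl(N^{d-2+\delta(v-d+2)}\bigr)=O(N^{d-1}).
\]
Delete one set from each such collection. The remaining family is $m$-sparse,
and its expected size still has order $N^{d-1+\delta}$.
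\end{proof}

The two families can be combined without creating short cycles, provided that
the vertices of the sparse one are far apart.

\begin{Lemma}\label{lem:union}
Let $\cG$ be an $m$-sparse family of $d$-subsets of $[n]$, all of whose
vertices are multiples of $m$. Then $\cG\cap\cP_n=\emptyset$, and
$\cP_n\cup\cG$ has no cycle with at most $m$ vertices.
\end{Lemma}

\begin{proof}
The first assertion holds because no two multiples of $m$ are consecutive.
Suppose that $z$ is a cycle of $\cP_n\cup\cG$ with vertex set $W$, where
$|W|\leq m$. Write $z=z_0+z_1$, with $z_0$ supported on $\cP_n$ and $z_1$ on
$\cG$.

Split $W$ into maximal runs of consecutive integers, and let $\varphi$ send
each element of $W$ to its run. This induces a chain map $\varphi_\#$ from the
full simplex on $W$ to the full simplex on the set of runs. Each face of $z_0$
has two vertices in one run, so $\varphi_\#z_0=0$. Hence
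$\varphi_\#z_1=\varphi_\#z$ has zero boundary.

A run has at most $m$ elements, so it contains at most one multiple of $m$.
Thus $\varphi$ is injective on the vertices of $z_1$, and $z_1$ has zero
boundary as well. By Lemma \ref{lem:sparse} (a), $z_1=0$. Then $z=z_0$ is a
cycle of $\cP_n$, contrary to Lemma \ref{lem:path} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=d+k+1$, so that $\delta=1/(k+3)$ in Lemma \ref{lem:sparse}. Set
$c=c_1(2m)^{-d}/2$. Given $g$ and $p$ as in the statement, let
\[
n=p+d+1\qquad\text{and}\qquad s=\binom{p+d}{d}-g .
\]
Then $s\geq0$, and $g\leq n^d$. In particular, $n$ is large when $g$ is. Since
$g>\binom{p_0+d-1}{d}$ and $p-p_0\leq cg^{\delta/d}\leq cn^{\delta}$, we have
\[
s<\sum_{a=p_0}^{p}\binom{a+d-1}{d-1}\leq(p-p_0+1)\,n^{d-1}
\leq 2c\,n^{d-1+\delta}
\]
for large $g$.

The set $[n]$ contains $N=\lfloor n/m\rfloor\geq n/(2m)$ multiples of $m$. Our
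choice of $c$ gives $s\leq c_1N^{d-1+\delta}$. By Lemma \ref{lem:sparse} (b),
after discarding members if necessary, there is an $m$-sparse family $\cG$ on
these multiples with exactly $s$ members. Put $\cH=\cP_n\cup\cG$. Then
\[
|\cH|=\binom{n-1}{d-1}+\binom{n-1}{d}-g=\binom nd-g .
\]
The complex $\Delta(\cH)$ is Cohen--Macaulay by Lemma \ref{lem:path} (b), and
$\cH$ has no cycle with at most $m$ vertices by Lemma \ref{lem:union}. Lemma
\ref{lem:reduction} now yields the required ideal. The last assertion of the
theorem follows from Theorem \ref{thm:bound} (a).
\end{proof}

This answers the question of Nagel and Reiner in every degree.

\begin{Corollary}\label{cor:main}
Fix $d\geq2$ and $i\geq1$. For all sufficiently large $g$ the following hold.

{\em (a)} The class $\cM(g,d)$ has no smallest Betti sequence.

{\em (b)} No ideal of $\cM(g,d)$ minimizes both $\beta_i$ and the projective
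dimension.

{\em (c)} The set of Betti sequences of $\cM(g,d)$ has at least
$c\,g^{1/(4d)}$ minimal elements, where $c>0$ depends only on $d$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $k=i$ and $p=p_0+1$. By Lemma
\ref{lem:decrease}, the resulting ideal has
$\beta_i=L_i(g,p_0+1)<L_i(g,p_0)$. An ideal of minimal projective dimension
has projective dimension $p_0$, so it has $\beta_i\geq L_i(g,p_0)$. This
proves (b). The case $i=1$ gives (a) by Corollary \ref{cor:criterion}.

For (c), take $k=1$. For each $p$ in the range of Theorem \ref{thm:main},
choose a minimal Betti sequence lying below that of the ideal constructed
there. It belongs to an ideal of projective dimension at most $p$, so its
entry $\beta_1$ equals $L_1(g,p)$ by Theorem \ref{thm:bound}. These numbers
are pairwise distinct by Lemma \ref{lem:decrease}.
\end{proof}

\section{Edge ideals}

For $d=2$, the case singled out in \cite{NR}, explicit graphs give a small
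threshold. We write $I(G)$ for the edge ideal of a graph $G$. In this section
we put
\[
N=p_0(g,2)+1\qquad\text{and}\qquad q=\binom{N+1}{2}-g .
\]
Thus $0\leq q\leq N-1$, and the number to be beaten in Corollary
\ref{cor:criterion} is
\[
L_1(g,p_0)=Ng-\binom{N+2}{3}.
\]

\begin{Theorem}\label{thm:graphs}
If $g\geq38$, then there is a graph $G$ with $g$ edges such that
$\beta_1(I(G))<L_1(g,p_0)$. Hence $\cM(g,2)$ has no smallest Betti sequence.
\end{Theorem}

Let $G$ have $n$ vertices and $g$ edges, and let $H$ be its complement. Then
$I(G)$ is the Stanley--Reisner ideal of the clique complex of $H$. By the
Taylor resolution, its first syzygies have degree $3$ or $4$. In
\eqref{eq:Hochster} with $i=1$, a set of four vertices contributes only if it
induces a $4$-cycle of $H$. A set of three vertices spanning $e$ edges of $H$
contributes $2-e$ if $e\leq2$, and $0$ if $e=3$. So, if $H$ has $t$ triangles
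and no induced $4$-cycle, then
\begin{equation}\label{eq:beta1}
\begin{aligned}
\beta_1(I(G))&=2\binom n3-(n-2)\left(\binom n2-g\right)+t\\
&=(n-2)g-\binom n3+t .
\end{aligned}
\end{equation}

\begin{Example}\label{ex:pentagon}
Replace the vertices of a pentagon, in cyclic order, by independent sets of
sizes $a_1,\dots,a_5$, and join consecutive sets completely. These graphs are
familiar from \cite{CGTT}. Such a graph $G$ has no triangle and no induced
pair of disjoint edges. So \eqref{eq:Hochster} shows that $\beta_1(I(G))$
counts the paths with two edges. With indices modulo $5$,
\[
g=\sum_{\nu=1}^{5}a_\nu a_{\nu+1},\qquad
\beta_1(I(G))=\sum_{\nu=1}^{5}a_\nu\binom{a_{\nu-1}+a_{\nu+1}}{2}.
\]
We record four cases.
\[
\begin{array}{c|c|c|c|c}
(a_1,\dots,a_5)&g&N&\beta_1(I(G))&L_1(g,p_0)\\ \hline
(2,2,1,1,1)&10&4&19&20\\
(2,3,4,2,3)&38&9&175&177\\
(2,4,3,4,4)&56&11&324&330\\
(3,5,5,3,2)&67&12&436&440
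\end{array}
\]
In particular, the question already has a negative answer for $g=10$.
\end{Example}

The remaining values of $g$ are handled by the complements of graphs close to
powers of cycles.

\begin{Lemma}\label{lem:circle}
Let $r\geq3$, and put $n=N+r+1$, $j=q-\binom{r+1}{2}$ and $j_+=\max\{j,0\}$.
Suppose that $|j|\leq n$ and
\begin{equation}\label{eq:room}
N\geq 3r+\left\lceil\frac{j_+}{r+1}\right\rceil .
\end{equation}
Then there is a graph $G$ with $g$ edges such that
\[
\beta_1(I(G))=L_1(g,p_0)-\binom{r+1}{3}+j_+ .
\]
\end{Lemma}

\begin{proof}
Define an $n$-periodic function $a$ on $\mathbb Z$ by
$a(x)=r+\operatorname{sign}(j)$ for $1\leq x\leq|j|$, and $a(x)=r$ for
$|j|<x\leq n$. Let $\widehat H$ be the graph on $\mathbb Z$ whose edges are
the pairs $\{x,y\}$ with $x<y\leq x+a(x)$. Let $H$ be its image on
$\mathbb Z/n\mathbb Z$.

Since $n\geq4r+1>3(r+1)$, the map $\widehat H\to H$ is a covering, and $H$ has
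$rn+j$ edges. Its complement $G$ therefore has
\[
\binom n2-rn-j=\binom{N+1}{2}-q=g
\]
edges.

We claim that every closed walk of length at most $4$ in $H$ lifts to a closed
walk. Otherwise the ends of a lift differ by at least $n$. Each step has
length at most $r+1$, and $3(r+1)<n$. So the lift has four steps, all in one
direction, of total length exactly $n$. We may assume that they go upwards.
The steps of length $r+1$ start at residues in $\{1,\dots,j_+\}$, and any two
of these residues differ by at least $r+1$. By \eqref{eq:room}, the total
length is at most
\[
4r+\left\lceil\frac{j_+}{r+1}\right\rceil\leq N+r<n ,
\]
a contradiction.

The function $x+a(x)$ is nondecreasing, so $\{x,x+1,\dots,x+a(x)\}$ is a
clique of $\widehat H$. Thus the two neighbors of the least vertex of a cycle
in $\widehat H$ are adjacent. By the claim, $H$ has no induced $4$-cycle.
Counting lifted triangles by their least vertex, we find that $H$ has
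\[
t=\sum_{x=1}^{n}\binom{a(x)}{2}=n\binom r2+(r-1)j+j_+
\]
triangles.

Finally, Vandermonde's identity gives
\[
\binom{N+2}{3}=\binom{n-(r-1)}{3}
=\binom n3-(r-1)\binom n2+n\binom r2-\binom{r+1}{3}.
\]
Using \eqref{eq:beta1}, $n-2=N+r-1$ and $g=\binom n2-rn-j$, we obtain
\begin{align*}
L_1(g,p_0)-\beta_1(I(G))
&=\binom n3-\binom{N+2}{3}-(r-1)g-t\\
&=\binom{r+1}{3}-j_+ .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Since $g\geq38$, we have $N\geq9$. Let $r\geq3$ be the least integer with
\[
q<\binom{r+2}{3}=\binom{r+1}{3}+\binom{r+1}{2}.
\]
In the notation of Lemma \ref{lem:circle}, we then have
$j_+<\binom{r+1}{3}$. If $r=3$, then $|j|\leq6$. If $r\geq4$, then
$q\geq\binom{r+1}{3}\geq\binom{r+1}{2}$, so $0\leq j\leq q<N$. In both cases
$|j|\leq n$. Thus Lemma \ref{lem:circle} gives the desired graph whenever
\eqref{eq:room} holds. We check this condition, recalling that $N\geq q+1$.

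Let $r=3$, so that $q\leq9$. Condition \eqref{eq:room} asks for $N\geq9$ if
$q\leq6$, and for $N\geq10$ otherwise. It fails only for $(N,q)=(9,7)$ and
$(9,8)$, that is, for $g=38$ and $g=37$.

Let $r=4$, so that $10\leq q\leq19$. Condition \eqref{eq:room} asks for
$N\geq12$ if $q=10$, for $N\geq13$ if $11\leq q\leq15$, and for $N\geq14$
otherwise. It fails only for $(N,q)=(11,10)$ and $(12,11)$, that is, for
$g=56$ and $g=67$.

Let $r\geq5$, and put $y=r(r-1)/6$. Then $y>3$ and $j<(r+1)y\leq q$. Hence
\[
N\geq(r+1)y+1>3r+y+1>3r+\left\lceil\frac{j}{r+1}\right\rceil ,
\]
and \eqref{eq:room} holds.

The values $g=38$, $56$ and $67$ are covered by Example \ref{ex:pentagon}. The
second assertion follows from Corollary \ref{cor:criterion}.
\end{proof}

\begin{Remark}
(a) Some lower bound on $g$ is necessary. Counting ranks in the minimal
resolution, we see that every $I\in\cM(g,2)$ has $\beta_1(I)\geq g-1$. If
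$g\geq4$, then $\projdim I\geq2$ by Theorem \ref{thm:bound}, so
$\beta_1(I)\geq g$ and $\beta_2(I)\geq1$. Hence the Betti sequences $(1)$,
$(2,1)$, $(3,2)$, $(4,4,1)$ and $(5,5,1)$ are the smallest ones for
$g=1,\dots,5$. They are attained by an edge, a path with two edges, and the
cycles of lengths $3$, $4$ and $5$.

(b) The gap in Theorem \ref{thm:graphs} can be a constant factor. For
$a_1=\dots=a_5\to\infty$, the graphs of Example \ref{ex:pentagon} have
$\beta_1\sim\frac{2}{\sqrt5}\,g^{3/2}$, whereas
$L_1(g,p_0)\sim\frac{2\sqrt2}{3}\,g^{3/2}$. We do not know whether
$2/\sqrt5$ is the best constant when the projective dimension is unrestricted.
\end{Remark}

\end{document}
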